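\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\cc{{\mathfrak c}}
\def\NCC{\textup{\textsf{NCC}}}
\def\ZF{\textup{\textsf{ZF}}}
\def\ZFC{\textup{\textsf{ZFC}}}
\def\CH{\textup{\textsf{CH}}}
\def\MIN{\textup{\textsf{MIN}}}
\def\QFAC{\textup{\textsf{QF-AC}}}
\def\Sus{\textup{\textsf{S}}}
\def\dom{\operatorname{dom}}
\def\tr{\operatorname{tr}}
\def\least{\operatorname{least}}

\begin{document}
\title[Partial realisers and the cofinality of the continuum]{Partial realisers for the Axiom of Choice and the cofinality of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
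Normann and Sanders proved that the Continuum Hypothesis holds if and only if the weak choice principle $\NCC$ has a countably based partial realiser. They conjectured that $\ZFC$ alone provides a partial realiser that does not compute Kleene's $\exists^{3}$ relative to any functional of type two. We show that such a realiser exists \emph{if and only if the continuum is a regular cardinal}, so that its existence is independent of $\ZFC$. The reason is that every partial realiser computes, relative to a functional of type two, a choice function for all non-empty sets of reals. We also determine exactly how large the bases of a partial realiser must be.

The same authors conjectured that partial realisers need not compute finite sub-coverings of Cantor space. We show that they always do in the presence of the Suslin functional. With only $\exists^{2}$ present, we prove the conjecture for realisers restricted to sets that are both $F_{\sigma}$ and $G_{\delta}$, and in particular for selectors for closed sets.
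\end{abstract}

\maketitle

\section{Introduction}
We work in $\ZFC$ and in the full type structure. Computability is meant in the sense of Kleene's schemes S1-S9, and $\cc$ is the cardinality of the continuum.

\subsection{Short summary}
The principle $\NCC$ was introduced by Normann and Sanders in \cite{NS} as a substitute for countable choice in higher-order Reverse Mathematics. It states that for any $Y$ of type two,
\[
(\forall n)(\exists m)(\exists f\in 2^{\N})(Y(n,m,f)=0)\rightarrow(\exists g)(\forall n)(\exists f\in 2^{\N})(Y(n,g(n),f)=0).
\]
A \emph{realiser} produces $g$ from $Y$. Although $\NCC$ is provable in $\ZF$, its total realisers all compute $\exists^{3}$ (\cite[\S4.2]{NS}). A \emph{partial} realiser only has to be defined when the antecedent holds. This paper determines how weak a partial realiser can be when oracles of type two are allowed. The answer depends on the cofinality of $\cc$.

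\subsection{Overview}
We describe our main theorem in Section \ref{ov1} and our results on compactness in Section \ref{ov2}.

\subsubsection{From the Continuum Hypothesis to regularity}\label{ov1}
A functional is countably based if each of its values is determined by a countable part of the input. No such functional computes $\exists^{3}$, whatever oracle of type two is added. The main result of \cite[\S4.3.2]{NS} is that a countably based partial $\NCC$-realiser exists if and only if the Continuum Hypothesis $\CH$ holds. It is remarked there, without proof, that the resulting non-computability of $\exists^{3}$ extends to the case where $\cc$ is a successor cardinal. It is also conjectured that $\ZFC$ proves the following.
\begin{itemize}
\item[(W)] There is a partial $\NCC$-realiser that does not compute $\exists^{3}$ relative to any functional of type two.
\end{itemize}
To state our main theorem, fix a well-ordering $\prec$ of $2^{\N}$ of order type $\cc$. Let $\MIN$ be the partial functional that maps a non-empty $A\subseteq 2^{\N}$ to its $\prec$-least element. The notion `${<}\kappa$-based' is obtained from `countably based' by replacing `countable' with `of cardinality less than $\kappa$' (Definition \ref{basis}).

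\begin{thm}\label{main}~
\begin{itemize}
\item[(a)] For uncountable $\kappa$, there is a ${<}\kappa$-based partial $\NCC$-realiser if and only if $\kappa\geq\cc$.
\item[(b)] Every partial $\NCC$-realiser computes $\MIN$ relative to some functional of type two, and $\MIN$ and $\exists^{2}$ compute a partial $\NCC$-realiser.
\item[(c)] The statement \textup{(W)} holds if and only if $\cc$ is regular.
\end{itemize}
\end{thm}

The theorem of Normann and Sanders is the case $\kappa=\aleph_{1}$ of item (a). By item (b), there is a weakest partial realiser modulo type two, and it is as strong as a choice function for arbitrary sets of reals. By item (c), the conjecture is false, provided $\ZFC$ is consistent.

In Section \ref{conseq}, we characterise the realisers that witness (W), extending a theorem of Hartley (\cite{Har}) that assumes $\CH$. We also prove item (c) at all finite types.

\subsubsection{Finite sub-coverings}\label{ov2}
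A \emph{$\Theta$-functional} maps each $G:2^{\N}\rightarrow\N$ to a finite sequence $f_{1},\dots,f_{k}\in 2^{\N}$ such that the neighbourhoods $[\overline{f_{i}}G(f_{i})]$ cover $2^{\N}$. Every partial $\NCC$-realiser computes a suitable number $k$, and Normann and Sanders conjecture that it need not compute a $\Theta$-functional (\cite[\S4.3.1]{NS}).

Item (b) of Theorem \ref{main} shows that this second conjecture fails modulo type two. Its proof uses only a \emph{selector}, i.e.\ a partial functional that picks an element from each non-empty closed subset of $2^{\N}$, given by its characteristic function. For selectors, we show that the choice of oracle decides the matter.

\begin{thm}\label{second}~
\begin{itemize}
\item[(a)] There is a $\Theta$-functional that is uniformly computable from the Suslin functional together with any selector, and hence together with any partial $\NCC$-realiser.
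\item[(b)] There is a selector that, together with $\exists^{2}$, computes no $\Theta$-functional. The same holds for some realiser of $\NCC$ restricted to those $Y$ whose set of zeros is both $F_{\sigma}$ and $G_{\delta}$.
\end{itemize}
\end{thm}

Item (b) falls short of the second conjecture, which concerns arbitrary $Y$ and which we do not settle (see Remark \ref{open}).

The closest earlier results to item (b) that we know are in \cite{NSR,NSAC}. They show that $\textsf{Z}_{2}^{\omega}$ with quantifier-free choice does not refute the existence of an injection from $2^{\N}$ to $\N$. The model used there has countably many reals, and each real is mapped to an index for computing it. We also label reals by finite descriptions. However, our functionals act on all reals, and the selector may be called inside its own arguments, with arbitrary real parameters.

\section{Preliminaries}
We fix our conventions in Section \ref{hct} and introduce bases in Section \ref{bases}.

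\subsection{Higher-order computability theory}\label{hct}
First of all, we refer to \cite{Kle} and \cite[Ch.~5]{LN} for S1-S9, and we use the recursion theorem and substitution freely. Sets are given by characteristic functions, and mixed types are coded by pure types. Objects of type at most two are total, while functionals of type three may be partial. An application of such a functional by S8 terminates if its argument is total and lies in its domain.

We say that $\Psi$ \emph{computes} $\Phi$ if some index, with oracle $\Psi$, gives the value of $\Phi$ on every argument in $\dom\Phi$. We write $\Phi\leq_{2}\Psi$ if $\Phi$ is computable from $\Psi$ together with some functional of type two. This relation is transitive.

Secondly, $\exists^{2}$ and $\exists^{3}$ decide whether an object of type one, respectively type two, has a zero. The \emph{Suslin functional} $\Sus^{2}$ decides whether a tree on $\N$ is well-founded. It computes $\exists^{2}$ and decides whether a relation on $\N$ is a well-ordering.

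Thirdly, we use partial realisers in the following form. By \cite[\S4.3.1]{NS}, it is computationally equivalent to the form that returns the whole function $g$.

\begin{defi}[Realisers]~
\begin{itemize}
\item[(a)] A \emph{partial $\NCC$-realiser} is a partial functional $\zeta$ such that whenever $Y:\N\times 2^{\N}\rightarrow\N$ has a zero, $\zeta(Y)$ is defined and $(\exists f\in 2^{\N})(Y(\zeta(Y),f)=0)$.
\item[(b)] A \emph{pair realiser} is a partial functional $\beta$ such that whenever $A_{0},A_{1}\subseteq 2^{\N}$ have at most one element each and are not both empty, $\beta(A_{0},A_{1})$ is some $i\leq 1$ with $A_{i}\neq\emptyset$.
\end{itemize}
\end{defi}

Every partial $\NCC$-realiser computes a selector, by choosing one bit at a time (\cite[\S4.3.1]{NS}). Every selector computes a pair realiser: select a point from $\{\langle i\rangle*f: i\leq 1\wedge f\in A_{i}\}$ and return its first bit. A pair realiser in turn extracts the element of a singleton $A=\{x\}$, since
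\begin{equation}\label{single}
x(n)=\beta\big(\{f\in A:f(n)=0\},\{f\in A:f(n)=1\}\big).
\end{equation}
This last operation is the functional $\Omega_{1}$ of \cite{NSB}.

\subsection{Bases}\label{bases}
The following definition gives the countably based functionals when $\kappa=\aleph_{1}$.

\begin{defi}\label{basis}
Let $\Phi$ be a partial functional of type three and $Y\in\dom\Phi$. A set $B\subseteq\N^{\N}$ is a \emph{basis} for $\Phi$ at $Y$ if $\Phi(Y')=\Phi(Y)$ for all $Y'\in\dom\Phi$ that agree with $Y$ on $B$, for all values of any numerical arguments. We call $\Phi$ \emph{${<}\kappa$-based} if it has a basis of cardinality less than $\kappa$ at every $Y\in\dom\Phi$.
\end{defi}

The functional $\exists^{3}$ is not ${<}\cc$-based, since its only basis at the constant $1$ is $\N^{\N}$. For $\kappa=\aleph_{1}$, the next lemma is the familiar closure of the countably based functionals under computability (see \cite{Har} and \cite[Theorem 3.27]{NSB}).

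\begin{lemma}\label{closure}
Let $\kappa$ be regular and uncountable, let $\Psi$ be ${<}\kappa$-based, and let $F$ and $Y$ be of type two. Suppose that $\{e\}(\Psi,F,Y,\vec f,\vec n)=a$. Then there is $B$ with $|B|<\kappa$ such that, for any $Y'$ agreeing with $Y$ on $B$, the computation $\{e\}(\Psi,F,Y',\vec f,\vec n)$ diverges or has value $a$. In particular, every $\Phi\leq_{2}\Psi$ is ${<}\kappa$-based.
\end{lemma}
\begin{proof}
We use induction on the computation. If the last step is not an application of $\Psi$, there are only countably many immediate subcomputations. Let $B$ be the union of their sets, and add the function $h$ if the last step evaluates $Y(h)$.

If the last step evaluates $\Psi(Z)$, choose a basis $B_{0}$ for $\Psi$ at $Z$ with $|B_{0}|<\kappa$. Let $B$ be the union of the sets for the subcomputations of $Z(f)$ with $f\in B_{0}$. Then $|B|<\kappa$ by regularity. Suppose that $Y'$ agrees with $Y$ on $B$ and that the computation for $Y'$ terminates. Its last step applies $\Psi$ to some $Z'\in\dom\Psi$ that agrees with $Z$ on $B_{0}$, so its value is $a$.
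\end{proof}

\section{Partial realisers and the continuum}
We prove the three items of Theorem \ref{main} in Sections \ref{size}-\ref{cof} and draw some consequences in Section \ref{conseq}. We put $I_{x}=\{y\in 2^{\N}:y\prec x\}$, so that $|I_{x}|<\cc$.

\subsection{The size of a basis}\label{size}
We start from the counting argument behind Sierpi\'nski's theorem on decompositions of the plane (\cite{Sie}). A similar argument is used to derive $\CH$ in \cite{NS}.

\begin{lemma}\label{sier}
Let $\mu<\cc$ be an infinite cardinal and let $c:2^{\N}\times 2^{\N}\rightarrow\{0,1\}$. There is $p\in 2^{\N}$ such that $\{q:c(p,q)=1\}$ or $\{q:c(q,p)=0\}$ has cardinality at least $\mu$.
\end{lemma}
\begin{proof}
Suppose that all the sets $R_{q}=\{q':c(q,q')=1\}$ have cardinality less than $\mu$. Take $P\subseteq 2^{\N}$ of cardinality $\mu$. Then $\bigcup_{q\in P}R_{q}$ has cardinality at most $\mu$, so it omits some $p$. We have $c(q,p)=0$ for all $q\in P$.
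\end{proof}

We now define a particular realiser $\zeta_{\prec}$. Given $Y$ with a zero, let $x$ be the $\prec$-least function with $(\exists m)(Y(m,x)=0)$, and let $\zeta_{\prec}(Y)$ be the least such $m$. This is a partial $\NCC$-realiser, and it is computable from $\MIN$ and $\exists^{2}$.

\begin{thm}\label{thma}
For uncountable $\kappa$, there is a ${<}\kappa$-based partial $\NCC$-realiser if and only if $\kappa\geq\cc$.
\end{thm}
\begin{proof}
With $x$ as above, $I_{x}\cup\{x\}$ is a basis for $\zeta_{\prec}$ at $Y$. Hence $\zeta_{\prec}$ is ${<}\cc$-based.

Now let $\kappa<\cc$ and let $\zeta$ be any partial $\NCC$-realiser. Let $Y_{A,B}$ be $0$ on $(\{0\}\times A)\cup(\{1\}\times B)$ and $1$ elsewhere, and put $c(p,q)=\zeta(Y_{\{p\},\{q\}})$. Since $\zeta(Y_{\{p\},\emptyset})=0$, every basis at $Y_{\{p\},\emptyset}$ contains all $q$ with $c(p,q)=1$. Since $\zeta(Y_{\emptyset,\{p\}})=1$, every basis at $Y_{\emptyset,\{p\}}$ contains all $q$ with $c(q,p)=0$. By Lemma \ref{sier} with $\mu=\kappa$, the functional $\zeta$ is not ${<}\kappa$-based.
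\end{proof}

\subsection{The power of partial realisers}
By the previous proof, a realiser must notice the addition of any one of many points to its input. We turn this into an algorithm for the \emph{bounded quantifier} $Q$, where $Q(A,x)=1$ if $A\cap I_{x}\neq\emptyset$, and $Q(A,x)=0$ otherwise.

\begin{lemma}\label{bounded}
For every pair realiser $\beta$, we have $Q\leq_{2}\beta$.
\end{lemma}
\begin{proof}
Put $c(p,q)=\beta(\{p\},\{q\})$. For each $x$, apply Lemma \ref{sier} with $\mu=|I_{x}|+\aleph_{0}$ and choose a point $p_{x}$ and an injection $j_{x}:I_{x}\rightarrow 2^{\N}$ such that one of the following holds:
\begin{itemize}
\item[(i)] $c(p_{x},j_{x}(y))=1$ for all $y\prec x$;
\item[(ii)] $c(j_{x}(y),p_{x})=0$ for all $y\prec x$.
\end{itemize}
There is a single functional $F$ of type two that codes $\exists^{2}$, the relation $\prec$, and, uniformly in $x$, the case chosen, the point $p_{x}$, the range of $j_{x}$ and the inverse of $j_{x}$.

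Suppose that $B\subseteq I_{x}$ has at most one element. In case (i), $B$ is non-empty if and only if $\beta(\{p_{x}\},j_{x}[B])=1$. In case (ii), $B$ is non-empty if and only if $\beta(j_{x}[B],\{p_{x}\})=0$. Both calls are legitimate when $B$ is empty. Thus $\beta$ and $F$ decide whether such a set $B$ is empty, uniformly in $x$ and $B$.

For arbitrary $A$, consider
\[
A_{x}=\{y\prec x: y\in A\wedge Q(A,y)=0\}.
\]
This set consists of the $\prec$-least element of $A\cap I_{x}$ if there is one, and is empty otherwise. By the recursion theorem, there is an algorithm that on input $(A,x)$ applies the above test to $A_{x}$, calling itself for the values $Q(A,y)$. To decide whether $q\in j_{x}[A_{x}]$, it first checks that $q$ is in the range of $j_{x}$, and only then calls itself on $y=j_{x}^{-1}(q)$. All recursive calls therefore have $y\prec x$. By induction along $\prec$, the algorithm terminates with value $Q(A,x)$.
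\end{proof}

\begin{thm}\label{thmb}
For every pair realiser $\beta$, we have $\MIN\leq_{2}\beta$. Hence $\zeta_{\prec}\leq_{2}\MIN\leq_{2}\zeta$ for every partial $\NCC$-realiser $\zeta$.
\end{thm}
\begin{proof}
For non-empty $A$, the set $\{y\in A:Q(A,y)=0\}$ is the singleton of $\MIN(A)$. Apply Lemma \ref{bounded} and \eqref{single}.
\end{proof}

\subsection{The cofinality of the continuum}\label{cof}
Note that $Q$ is computable from $\MIN$ and $\exists^{2}$, because $Q(A,x)=0$ exactly when $\MIN(A\cup\{x\})=x$. If $\cc$ is singular, two bounded quantifiers give an unbounded one.

\begin{thm}\label{thmc}
The following are equivalent.
\begin{itemize}
\item[(a)] The cardinal $\cc$ is regular.
\item[(b)] There is a partial $\NCC$-realiser $\zeta$ with $\exists^{3}\not\leq_{2}\zeta$.
\item[(c)] There is a pair realiser $\beta$ with $\exists^{3}\not\leq_{2}\beta$.
\item[(d)] We have $\exists^{3}\not\leq_{2}\MIN$.
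\end{itemize}
\end{thm}
\begin{proof}
Assume (a). As $\zeta_{\prec}$ is ${<}\cc$-based and $\exists^{3}$ is not, Lemma \ref{closure} yields (b). Item (b) implies (c), since every partial $\NCC$-realiser computes a pair realiser. Item (c) implies (d) by Theorem \ref{thmb}.

Finally, suppose that $\cc$ is singular. Then there are $x_{0}\in 2^{\N}$ and $h:2^{\N}\rightarrow 2^{\N}$ such that $h[I_{x_{0}}]$ is unbounded in $\prec$. For every $A\subseteq 2^{\N}$, we have
\[
A\neq\emptyset\leftrightarrow Q\big(\{y:Q(A,h(y))=1\},x_{0}\big)=1.
\]
Add $\exists^{2}$, $x_{0}$, $h$ and a surjection from $2^{\N}$ onto $\N^{\N}$ to the oracle. We obtain $\exists^{3}\leq_{2}\MIN$, so (d) implies (a).
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{cor}
If $\ZFC$ is consistent, then \textup{(W)} is independent of $\ZFC$, and also of $\ZFC+\neg\CH$.
\end{cor}
\begin{proof}
By adding Cohen reals to a model of the Generalised Continuum Hypothesis, one obtains models of $\cc=\aleph_{2}$ and of $\cc=\aleph_{\omega_{1}}$ (\cite[Ch.~VII]{Kun}). The first cardinal is regular and the second is singular.
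\end{proof}

Theorem \ref{thmc} applies to any class of functionals whose members all compute a pair realiser, and which has a member that is $\leq_{2}\MIN$. Examples are the selectors and the partial realisers for countable choice $\QFAC^{0,1}$. Thus $\NCC$ and $\QFAC^{0,1}$ have equivalent weakest realisers modulo type two, although only the former is provable in $\ZF$.

\subsection{Some consequences}\label{conseq}
First of all, Hartley proved under $\CH$ that a total $\Phi$ of type three satisfies $\exists^{3}\not\leq_{2}\Phi$ if and only if it is countably based (\cite{Har}). Above a partial realiser, we obtain such a characterisation in $\ZFC$. The bounded quantifier takes the place of a search through a countable set.

\begin{thm}\label{hart}
Let $\Phi$ be a partial functional of type three such that $\zeta\leq_{2}\Phi$ for some partial $\NCC$-realiser $\zeta$. Then $\exists^{3}\not\leq_{2}\Phi$ if and only if $\cc$ is regular and $\Phi$ is ${<}\cc$-based.
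\end{thm}
\begin{proof}
In view of Lemma \ref{closure} and Theorem \ref{thmc}, it remains to show that $\exists^{3}\leq_{2}\Phi$ if $\Phi$ is not ${<}\cc$-based. Using a bijection between $2^{\N}$ and $\N^{\N}$, we regard the arguments of $\Phi$ as functions on $2^{\N}$. Fix $Y\in\dom\Phi$ with no basis of cardinality less than $\cc$. For each $x$, choose $Y_{x}\in\dom\Phi$ that agrees with $Y$ on $I_{x}\cup\{x\}$ and has $\Phi(Y_{x})\neq\Phi(Y)$. Both $Y$ and the family $(Y_{x})_{x}$ are objects of type two.

Given $A\subseteq 2^{\N}$, define
\[
Y^{A}(f)=Y_{x}(f),\qquad\text{where }x=\MIN(A\cup\{f\}).
\]
If $A$ is empty, then $Y^{A}=Y$. If $a=\MIN(A)$, then $Y^{A}=Y_{a}$: this is clear for $f\succ a$, and for $f\preceq a$ we have $Y^{A}(f)=Y_{f}(f)=Y(f)=Y_{a}(f)$. Hence $\Phi(Y^{A})$ is always defined, and it differs from $\Phi(Y)$ exactly when $A\neq\emptyset$. Since $\MIN\leq_{2}\Phi$ by Theorem \ref{thmb}, we get $\exists^{3}\leq_{2}\Phi$.
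\end{proof}

Secondly, total realisers compute $\exists^{3}$ by \cite{NS}. Modulo type two, the same holds for every total functional that merely computes a partial realiser. The proof extends \cite[Theorem 3.28]{NSB}, which says that no total countably based functional computes $\Omega_{1}$. It uses Moschovakis' analysis of divergence (\cite{Mos}).

\begin{cor}
If $\Phi$ is total of type three and $\zeta\leq_{2}\Phi$ for some partial $\NCC$-realiser $\zeta$, then $\exists^{3}\leq_{2}\Phi$.
\end{cor}
\begin{proof}
Suppose not. By Theorem \ref{hart}, $\cc$ is regular and $\Phi$ is ${<}\cc$-based. Take an index that computes $\MIN(A)(0)$ from $\Phi$ and some $F$, and run it on $A=\emptyset$.

Suppose that the computation terminates with value $a$, and let $B$ be given by Lemma \ref{closure}. Choose $x\in 2^{\N}\setminus B$ with $x(0)\neq a$. The index then fails on $\{x\}$.

Suppose that it diverges. All oracles are total, so a divergent computation either matches none of the schemes or has a divergent immediate subcomputation. We thus obtain a descending chain of divergent computations, which is infinite or ends in one that matches no scheme. Each step in the chain depends on the value of at most one terminating computation, namely the inner one in a composition or primitive recursion. Let $B$ be the union of the countably many sets that Lemma \ref{closure} provides for these terminating computations. Then $|B|<\cc$. For $x\in 2^{\N}\setminus B$, the terminating computation on $\{x\}$ contains the same chain, with $\{x\}$ in place of $\emptyset$. This is impossible.
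\end{proof}

Finally, our main equivalence holds at every finite type. For $k\geq 1$, let $X_{k}$ be the set of objects of type $k$, which has cardinality $\beth_{k}$. A \emph{partial $\NCC_{k}$-realiser} is defined like a partial $\NCC$-realiser, with $X_{k}$ in place of $2^{\N}$. Recall that $\exists^{k+2}$ is the quantifier over $X_{k}$.

\begin{thm}
For $k\geq 1$, there is a partial $\NCC_{k}$-realiser that does not compute $\exists^{k+2}$ relative to any functional of type $k+1$ if and only if $\beth_{k}$ is regular.
\end{thm}
\begin{proof}
Repeat the proof of Theorem \ref{thmc} with a well-ordering of $X_{k}$ of order type $\beth_{k}$ and with oracles of type $k+1$. A pair realiser is given by $\beta(A,B)=\zeta(Y_{A,B})$. Three points depend on the type.
\begin{itemize}
\item Equality on $X_{k}$ is decided by $\exists^{k+1}$, which we include in the oracle.
\item In place of \eqref{single}, let $A=\{x\}$ and let $u$ be of type $k-1$. We obtain $x(u)$ by applying $\zeta$ to the functional whose zeros are the pairs $(m,y)$ with $y\in A$ and $y(u)=m$.
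\item In Lemma \ref{closure}, a step other than an application of $\Psi$ now has at most $\beth_{k-1}$ immediate subcomputations. As $\beth_{k-1}<\beth_{k}$, the proof goes through for regular $\kappa=\beth_{k}$.\qedhere
\end{itemize}
\end{proof}

\section{Partial realisers and compactness}
We prove the two items of Theorem \ref{second} in Sections \ref{suslin} and \ref{weak}.

\subsection{Computing with the Suslin functional}\label{suslin}
We use Borel's transfinite construction of a finite sub-covering (\cite{Bor}); see \cite{Nor} for its role in higher-order computability.

\begin{thm}
There is a $\Theta$-functional that is uniformly computable from $\Sus^{2}$ and any pair realiser.
\end{thm}
\begin{proof}
Given $G$, let $x_{\alpha}$ be the lexicographically least point of $2^{\N}\setminus\bigcup_{\gamma<\alpha}[\sigma_{\gamma}]$ and put $\sigma_{\alpha}=\overline{x_{\alpha}}G(x_{\alpha})$, for as long as this closed set is non-empty. The strings $\sigma_{\alpha}$ are distinct, so the process ends with a covering. Order the strings by their indices. By transfinite induction, the result is the unique reflexive well-ordering $R$ of a set of binary strings such that:
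\begin{itemize}
\item for each $\sigma$ in the field of $R$, there is a lexicographically least point $x$ not covered by the strict predecessors of $\sigma$, and $\sigma=\overline{x}G(x)$;
\item the field of $R$ covers $2^{\N}$.
\end{itemize}
This property of $R$ is decidable from $G$ and $\Sus^{2}$, so \eqref{single} yields $R$. From $R$ and $\exists^{2}$ we compute the point belonging to each string. It remains to search for finitely many strings in the field of $R$ that cover $2^{\N}$.
\end{proof}

\subsection{A weak realiser}\label{weak}
Call a subset of $\N^{\N}$ \emph{ambivalent} if it is both $F_{\sigma}$ and $G_{\delta}$. No code for the set is assumed to be given. In this section, an argument of type two is identified with its set of zeros.

\begin{thm}\label{amb}
There are a partial functional $\zeta$ and a total $G:\N^{\N}\rightarrow\N$ with the following properties.
\begin{itemize}
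\item[(a)] The domain of $\zeta$ consists of the non-empty ambivalent sets $A\subseteq\N^{\N}$, and $\zeta(A)=f(0)$ for some $f\in A$.
\item[(b)] On the set of functions computable from $\zeta$, $G$ and $\exists^{2}$, the functional $G$ is injective and has values at least $2$.
\end{itemize}
\end{thm}

We first build a countable set on which $G$ is injective and which contains every real that can be singled out by a finite condition. Around it we add, in $\omega$ rounds, generic countable pieces of possible computations. A symmetry argument shows that these pieces give the true values of all terminating computations. Every computable real is then singled out by a finite condition.

The generic pieces come from a Henkin construction, as in the omitting types theorem. The symmetry argument is of the kind used for Cohen's model without choice (see \cite{Jech}). Our treatment of closed sets was suggested by Harrington's proof of Silver's theorem (see \cite{Mil}).

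\subsubsection{Systems and local models}
A \emph{term} is a tuple $t=(e,\vec f,\vec n)$, standing for the computation $\{e\}(\zeta,G,\exists^{2},\vec f,\vec n)$. We keep the three oracles fixed, with one instance of S8 for each. The functions $\vec f$ are the \emph{parameters} of $t$. A term that matches one of the schemes is of one of three kinds.
\begin{itemize}
\item An \emph{elementary} term belongs to a scheme other than S8. Its value is determined by at most two immediate subterms, whose parameters are among those of $t$. The second subterm may depend on the value of the first.
\item An \emph{application} has immediate subterms $t[n]$ for $n\in\N$. Its value is that of $G$ or of $\exists^{2}$ at $\lambda n.t[n]$.
\item A \emph{call} has immediate subterms $t[f]$ for $f\in\N^{\N}$. Its value is $\zeta(\{f:t[f]=0\})$.
\end{itemize}

\begin{defi}[Systems]
A \emph{system} $S=(D,r,g,z)$ consists of a countable set $D\subset\N^{\N}$, maps $r:D\rightarrow\omega_{1}$ and $g:D\rightarrow\N$, and a countable partial function $z$. We call $r(d)$ the \emph{rank} of $d$, and the fibres of $r$ the \emph{layers}. Each $u\in\dom z$ is a non-empty subset of one layer, and $z(u)\in\{f(0):f\in u\}$.

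If $A\subseteq\N^{\N}$ meets $D$, let $A^{\circ}$ be the set of points of least rank in $A\cap D$, and put
\[
\zeta_{S}(A)=\begin{cases}z(A^{\circ})&\text{if }A^{\circ}\in\dom z,\\ \min\{f(0):f\in A^{\circ}\}&\text{otherwise.}\end{cases}
\]
A system \emph{extends} $S$ if it arises by adding layers above those of $S$, extending $g$ to the new points, and extending $z$ only to subsets of new layers.
\end{defi}

If $A$ meets $D$, then $A^{\circ}$ and $\zeta_{S}(A)$ are unchanged when $S$ is extended.

\begin{defi}[Local models]
A \emph{local model} over $S$ is a triple $(E,g',v)$, where $E\supseteq D$ is a non-empty countable subset of $\N^{\N}$, the map $g':E\rightarrow\N$ extends $g$, and $v$ is a partial map from terms with parameters in $E$ to $\N$. Each $t\in\dom v$ must satisfy one of the following.
\begin{itemize}
\item[(M1)] The term $t$ is elementary, its immediate subterms as determined by $v$ are in $\dom v$, and $v(t)$ is as the scheme prescribes.
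\item[(M2)] The term $t$ is an application, $h=\lambda n.v(t[n])$ is total and in $E$, and $v(t)$ is $g'(h)$ or $\exists^{2}(h)$, according to the oracle applied.
\item[(M3)] The term $t$ is a call and $v(t[f])$ is defined for all $f\in E$. The \emph{trace} $\tr(t)=\{f\in E:v(t[f])=0\}$ contains some $f$ with $f(0)=v(t)$. All calls in $\dom v$ with this trace have the same value. If the trace meets $D$, then $v(t)=\zeta_{S}(\tr(t))$.
\end{itemize}
\end{defi}

We do not require the subterm relation to be well-founded on $\dom v$. Being a local model is therefore an arithmetical property of codes.

Next, we introduce a language for describing local models. Its \emph{symbols} $a,b,\dots$ are countably many variables and a constant for each $d\in D$. Terms in this language have symbols as parameters.

\begin{defi}[Conditions]
A \emph{condition} over $S$ is a finite set of formulas of the following forms, where $n,k\in\N$.
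\begin{itemize}
\item[(F1)] $a=b$, \ $a(n)=k$, \ $g(a)=k$, \ and $t=k$.
\item[(F2)] $a=\lambda n.t[n]$, for an application $t$.
\item[(F3)] $\tr(t)^{\circ}=u$ and $\least(t,d)$, for a call $t$, $u\in\dom z$ and $d\in D$. The latter says that $d\in\tr(t)^{\circ}$ and that $d(0)\leq f(0)$ for all $f\in\tr(t)^{\circ}$.
\item[(F4)] $a\in K(\psi,x)$, for a previously formed condition $\psi$ and a variable $x$. Here $x$ and the variables of $\psi$ are bound.
\end{itemize}
A \emph{realisation} of a condition is a local model $(E,g',v)$ over $S$, with an assignment of points of $E$ to all variables, in which the formulas of the condition are true. Here $g$ is read as $g'$, terms are evaluated by $v$, and a formula about $t$ requires $t\in\dom v$. The expression $K(\psi,x)$ denotes the closed set
\[
K_{S}(\psi,x)=\text{the closure of }\{f:f\text{ is the value of $x$ in some realisation of }\psi\}.
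\]
A condition is \emph{realisable} if it has a realisation.
\end{defi}

We record two facts, both proved by induction on the formation of conditions.

\emph{Monotonicity.} Let $S'$ extend $S$ and let $\psi$ be a condition over $S$. Every realisation of $\psi$ over $S'$ is one over $S$, and so $K_{S'}(\psi,x)\subseteq K_{S}(\psi,x)$. This uses that (F4) occurs only positively.

\emph{Absoluteness.} By a \emph{model for $S$} we mean a countable transitive model of a sufficiently large finite fragment of $\ZFC$ that contains a real coding $S$. Realisability, and the trees of the sets $K_{S}(\psi,x)$, are the same in such a model as in the universe. Indeed, given the trees of the closed sets mentioned in a condition, its realisability is a $\Sigma^{1}_{1}$-statement.

\subsubsection{Saturated systems}
We need systems that contain enough definable points.

\begin{defi}
A system $S$ is \emph{saturated} if the following hold for every non-empty set $K=K_{S}(\psi,x)$.
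\begin{itemize}
\item[(S1)] If $K$ is a singleton, then $K\subseteq D$.
\item[(S2)] Let $\varphi$ be a realisable condition containing a formula $t=k$, where $t$ is a call. Then $\varphi$ has a realisation in which $\tr(t)$ meets $D$ or omits a point of $E\cap K$.
\end{itemize}
\end{defi}

\begin{lemma}\label{sat}~
\begin{itemize}
\item[(a)] Every system $S$ has a saturated extension $S^{+}$. The operation $S\mapsto S^{+}$ is definable without parameters, and any model for $S$ computes $S^{+}$ correctly.
\item[(b)] There is a saturated system in which $g$ is injective and has values at least $2$.
\end{itemize}
\end{lemma}
\begin{proof}
A \emph{request} over a system is a pair $(\psi,x)$ or a quadruple $(\psi,x,\varphi,t)$, where $\psi$ and $\varphi$ are conditions, $x$ is a variable, $t$ is a call, and $\varphi$ contains a formula $t=k$. The pair is \emph{ready} if $K(\psi,x)$ is a singleton. The quadruple is \emph{ready} if $K(\psi,x)$ is non-empty and every realisation of $\varphi$ has $E\cap K(\psi,x)\subseteq\tr(t)$.

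We define systems $S^{\xi}$, starting from $S^{0}=S$ and taking unions at limits. At step $\xi$, we \emph{serve} every request over $S^{\xi}$ that is ready in $S^{\xi}$ and has not been served before. The \emph{point} of such a request is the lexicographically least element of $K_{S^{\xi}}(\psi,x)$. Those points that are not already in $S^{\xi}$ form a new layer, of the least available rank. On this layer $g$ is $0$, and $z$ is not extended. We stop when there is no request to serve.

To see that the process stops at a countable ordinal, we define a countable set of \emph{words}. Each point of $S$ is a word, and is its own value. Any expression having the form of a request, with words in place of constants, is also a word. If all these constituent words have values at step $\xi$, the word \emph{denotes} the request obtained by substituting them. If moreover this request was served before step $\xi$, its point is the value of the word. Denotations and values never change once they are defined. By induction on $\xi$, every point of $S^{\xi}$ is the value of a word at step $\xi$, and so every request over $S^{\xi}$ is denoted by a word. Hence only countably many requests are ever served.

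Let $S^{+}$ be the final system. Its definition does not mention words, and each step is absolute. For (S1), suppose that $K_{S^{+}}(\psi,x)$ is a singleton. Then $(\psi,x)$ was served at some step, and by monotonicity its point is the element of this singleton.

For (S2), if $(\psi,x,\varphi,t)$ is not ready in $S^{+}$, then some realisation of $\varphi$ has a trace that omits a point of $E\cap K$. If it is ready, then it was served at some step $\xi$, with a point $d\in K_{S^{\xi}}(\psi,x)$. Any realisation of $\varphi$ over $S^{+}$ is a realisation over $S^{\xi}$ with $d\in E$. Since the request was ready in $S^{\xi}$, we have $d\in\tr(t)$. This proves (a).

For (b), start from the empty system and number the words $2,3,4,\dots$. Run the same process with one change. When $d$ is added at step $\xi$, let $g(d)$ be the least number of a word that then denotes a request being served with point $d$. A word denotes at most one request, and a request has only one point, so $g$ is injective. The proofs of termination and saturation are unaffected.
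\end{proof}

\subsubsection{Generic local models}
Let $\Q_{S}$ be the set of realisable conditions over $S$, ordered by reverse inclusion. It contains the empty condition, since $v$ may be empty.

\begin{lemma}\label{generic}
Let $S$ be saturated, let $N$ be a model for $S$, and let $H\subseteq\Q_{S}$ be generic over $N$. Then $H$ canonically determines a local model $M_{H}=(E,g',v)$ over $S$, in $N[H]$, and an assignment $a\mapsto a^{H}$ that realises every condition in $H$. Moreover:
\begin{itemize}
\item[(G1)] $E\cap N=D$;
\item[(G2)] if the trace of a call in $\dom v$ is disjoint from $D$, then it omits a point of $E\cap K_{S}(\psi,x)$, for every non-empty $K_{S}(\psi,x)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Gamma=\bigcup H$. Every finite subset of $\Gamma$ is realisable. A realisable condition stays realisable when we add finitely many formulas that are true in one of its realisations, and any point of that realisation can be named by a fresh variable. All density arguments below are of this form.

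Put $a^{H}(n)=k$ if the formula $a(n)=k$ is in $\Gamma$. This defines a total function, and $d^{H}=d$ for $d\in D$. For any symbols $a$ and $b$, the set $\Gamma$ contains either $a=b$ or two formulas giving different values to $a(n)$ and $b(n)$, for some $n$. Hence $a^{H}=b^{H}$ if and only if $a=b$ is in $\Gamma$. Let $E$ be the set of all $a^{H}$. Put $g'(a^{H})=k$ if $g(a)=k$ is in $\Gamma$, and $v(t^{H})=k$ if $t=k$ is in $\Gamma$. These maps are well defined, and $g'$ is total on $E$ and extends $g$.

We first check that all formulas in $\Gamma$ are true. For (F1), this holds by definition. If a formula of the form (F2) or (F3) about $t$ is in $\Gamma$, then so is some formula $t=k$. For (F2), the set $\Gamma$ gives the same value to $a(n)$ and $t[n]$, for each $n$. A formula of the form (F3) says that certain points of $D$ are in the trace and certain others are not. For each $d\in D$, the set $\Gamma$ gives $t[d]$ a value consistent with this. For (F4), each initial segment of $a^{H}$ extends to a point of $K_{S}(\psi,x)$, which is closed.

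Next, suppose that $t=k$ is in $\Gamma$. If $t$ is elementary, then $\Gamma$ assigns suitable values to its immediate subterms, which gives (M1).

If $t$ is an application, then $\Gamma$ contains $a=\lambda n.t[n]$ for some $a$. If the oracle is $G$, it also contains $g(a)=k$. If the oracle is $\exists^{2}$, it contains some formula $a(n)=0$ if and only if the value $k$ indicates a zero. This gives (M2).

If $t$ is a call, then $\Gamma$ assigns a value to every $t[a]$, and it contains $t[a]=0$ and $a(0)=k$ for some $a$. If it also contains $t'=k'$ for a call $t'$ and $k'\neq k$, then it names a point that lies in exactly one of the two traces.

For the last clause of (M3), suppose that the trace of $t^{H}$ meets $D$. Then $\Gamma$ contains $t[d_{0}]=0$ for some $d_{0}\in D$. By (M3) for realisations, $\Gamma$ therefore contains either a formula $\tr(t)^{\circ}=u$ with $z(u)=k$, or a formula $\least(t,d)$ with $d(0)=k$. In the first case we are done. In the second case, the only way to fail is that $\tr(t^{H})^{\circ}$ is some $u\in\dom z$ with $z(u)\neq k$. Such a $u$ lies in the layer of $d$. In every realisation of $\{t=k,\least(t,d)\}$, the set $\tr(t)^{\circ}$ is the intersection of the trace with this layer, and it differs from $u$. So $\Gamma$ records a point of the layer at which the trace differs from $u$, a contradiction. Thus $M_{H}$ is a local model.

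For (G1), let $f\in N\setminus D$ be a real, let $x$ be a variable, and let $\varphi\in\Q_{S}$. By (S1), we have $K_{S}(\varphi,x)\neq\{f\}$. So $\varphi$ can be extended by a formula $x(n)=k$ with $k\neq f(n)$. By density, $x^{H}\neq f$.

For (G2), let $\varphi\in\Q_{S}$ contain $t=k$, where $t$ is a call. By (S2), we can extend $\varphi$ either by $t[d]=0$ for some $d\in D$, or by $y\in K(\psi,x)$ and $t[y]=k'$, for a fresh variable $y$ and some $k'>0$. If the trace of $t^{H}$ is disjoint from $D$, then $H$ contains an extension of the second kind.
\end{proof}

\subsubsection{The realiser}
We define saturated systems $S_{k}$, with sets of points $D_{k}$. Let $S_{0}$ be given by Lemma \ref{sat}(b).

Given $S_{k}$, choose a model $N_{k}$ for it. Let $\vec H=(H_{j})_{j\in\N}$ be generic over $N_{k}$ for the finite support product of countably many copies of $\Q_{S_{k}}$. Write $M_{H_{j}}=(E_{k,j},g_{k,j},v_{k,j})$. By genericity,
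\begin{equation}\label{often}
\text{every realisable condition over $S_{k}$ belongs to infinitely many $H_{j}$.}
\end{equation}
For $i\neq j$, the filter $H_{j}$ is generic over $N_{k}[H_{i}]$. So by (G1), the sets $E_{k,j}\setminus D_{k}$ are pairwise disjoint.

Let $T_{k}$ extend $S_{k}$ by the single layer $\bigcup_{j}E_{k,j}\setminus D_{k}$, of the least available rank. We extend $g$ by all the $g_{k,j}$. We extend $z$ by $z(\tr(t))=v_{k,j}(t)$, for each call $t\in\dom v_{k,j}$ whose trace is disjoint from $D_{k}$. This is well defined by disjointness and (M3). Note that $T_{k}$ is defined from $S_{k}$ and the \emph{unordered} set $\{H_{j}:j\in\N\}$, and that $N_{k}[\vec H]$ is a model for $T_{k}$. We put $S_{k+1}=T_{k}^{+}$.

Let $S_{\omega}$ be the union of the $S_{k}$. We let $G$ extend its map $g$, with value $0$ elsewhere. For non-empty ambivalent $A$, we put $\zeta(A)=\zeta_{S_{\omega}}(A)$ if $A$ meets some $D_{k}$, and $\zeta(A)=\min\{f(0):f\in A\}$ otherwise. Then item (a) of Theorem \ref{amb} holds. From now on, termination and values of terms refer to these $\zeta$ and $G$.

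\begin{lemma}\label{complete}
If $t$ has parameters in $D_{k}$ and terminates with value $n$, then $\{t=n\}$ is realisable over $S_{k}$.
\end{lemma}
\begin{proof}
By closing off in $\omega$ steps, choose a non-empty countable $E\supseteq D_{k}$ that contains the following points, for terminating terms with parameters in $E$:
\begin{itemize}
\item for each application, the function to which the oracle is applied;
\item for each call, with argument $A$, some $f\in A$ with $f(0)=\zeta(A)$;
\item for any two calls with different sets as arguments, a point in the symmetric difference.
\end{itemize}
Let $v$ give the true values of the terminating terms with parameters in $E$. The trace of a call with argument $A$ is $A\cap E$. If it meets $D_{k}$, then $\zeta(A)=\zeta_{S_{k}}(A)=\zeta_{S_{k}}(A\cap E)$. Hence $(E,G{\upharpoonright}E,v)$ is a local model over $S_{k}$.
\end{proof}

The next lemma is the heart of the proof.

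\begin{lemma}\label{sound}
If $t$ terminates and $t\in\dom v_{k,j}$, then $v_{k,j}(t)$ is the value of $t$.
\end{lemma}
\begin{proof}
We use induction on the computation of $t$, for all $k$ and $j$ simultaneously. Whenever the lemma holds for a terminating term $s$ with parameters in $D_{l}$, Lemma \ref{complete} and \eqref{often} show that
\begin{equation}\label{unique}
\text{the value of $s$ is the unique $n$ such that $\{s=n\}$ is realisable over $S_{l}$.}
\end{equation}

For elementary terms and applications, the claim follows from the induction hypothesis, (M1), (M2) and the fact that $G$ extends $g_{k,j}$. So let $t$ be a call, with argument $A$. Since $t$ terminates, $A$ is ambivalent. By the induction hypothesis, the trace of $t$ in $M_{H_{j}}$ is $A\cap E_{k,j}$. If $A$ meets $D_{k}$, then $\zeta(A)=\zeta_{S_{k}}(A)=v_{k,j}(t)$ by (M3).

Suppose then that $A\cap D_{k}=\emptyset$. It suffices to show that $A$ is disjoint from $E_{k,i}$ for all $i\neq j$. Indeed, we then have $A^{\circ}=\tr(t)$, and so $\zeta(A)=z(\tr(t))=v_{k,j}(t)$.

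Assume for a contradiction that $x^{H_{i}}\in A$, for some variable $x$ and some $i\neq j$. Write $t=s^{H_{j}}$, where $s$ is a term in the language of $S_{k}$. For $l\in\N$, let $\chi(l)$ be the following statement of the forcing language over $N_{k}$:
\begin{center}
the condition $\{s^{H_{j}}[x^{H_{l}}]=0\}$ is realisable over $T_{k}^{+}$.
\end{center}
The term $t[x^{H_{l}}]$ is an immediate subterm of $t$, with parameters in $D_{k+1}$, so \eqref{unique} applies to it. By absoluteness, $\chi(l)$ holds in $N_{k}[\vec H]$ if and only if $x^{H_{l}}\in A$.

Choose $p$ in the generic filter that forces $\chi(i)$. Put $\psi=p(i)$ and $K=K_{S_{k}}(\psi,x)$, which is non-empty. Let $l\notin\{i,j\}$ be outside the support of $p$, and let $\pi$ be the automorphism of the product that exchanges coordinates $i$ and $l$. It leaves $H_{j}$ and $T_{k}$ unchanged, so $\pi p$ forces $\chi(l)$. If $\psi\in H_{l}$, then $\pi p$ is in the generic filter. Therefore $x^{H_{l}}\in A$ for all but finitely many $l$ with $\psi\in H_{l}$.

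For a finite sequence $\sigma$, let $\psi_{\sigma}$ be $\psi$ together with the formulas $x(n)=\sigma(n)$ for $n<|\sigma|$. As $[\sigma]$ is clopen, we have $K_{S_{k}}(\psi_{\sigma},x)=K\cap[\sigma]$. If this set is non-empty, then $\psi_{\sigma}$ belongs to infinitely many $H_{l}$ by \eqref{often}, and so $A\cap K\cap[\sigma]\neq\emptyset$. Thus $A\cap K$ is dense in $K$.

Since $A$ is $G_{\delta}$, the set $A\cap K$ is comeagre in $K$. Since $A$ is also $F_{\sigma}$, the Baire category theorem yields $\sigma$ with $\emptyset\neq K\cap[\sigma]\subseteq A$. By (G2), applied to $\psi_{\sigma}$, some point of $E_{k,j}\cap K\cap[\sigma]$ lies outside $\tr(t)=A\cap E_{k,j}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amb}]
Let $h$ be computable from $\zeta$, $G$ and $\exists^{2}$. There is a terminating application $t$ without parameters such that $t[n]$ has value $h(n)$ for all $n$. By Lemma \ref{complete} and (M2), the condition $\psi=\{x=\lambda n.t[n]\}$ is realisable over $S_{0}$. By \eqref{unique}, every realisation gives $t[n]$ the value $h(n)$. Hence $K_{S_{0}}(\psi,x)=\{h\}$, and $h\in D_{0}$ by (S1). On $D_{0}$, the functional $G$ is injective and has values at least $2$.
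\end{proof}

The following corollary contains item (b) of Theorem \ref{second}.

\begin{cor}
The functional $\zeta$ of Theorem \ref{amb}, together with $\exists^{2}$, computes a selector and a realiser for $\NCC$ restricted to instances with an ambivalent set of zeros. It computes neither a $\Theta$-functional, nor a functional that maps each $Y:2^{\N}\rightarrow\N$ to distinct $f,f'$ with $Y(f)=Y(f')$.
\end{cor}
\begin{proof}
If the zeros of $Y:\N\times 2^{\N}\rightarrow\N$ form a non-empty ambivalent set, apply $\zeta$ to $\{\langle m\rangle*f:f\in 2^{\N}\wedge Y(m,f)=0\}$. If $X\subseteq 2^{\N}$ is closed and meets $[\sigma]$, apply $\zeta$ to the closed set $\{\langle f(|\sigma|)\rangle*f:f\in X\cap[\sigma]\}$. The result is a bit $i$ such that $X$ meets $[\sigma*\langle i\rangle]$, and iteration gives a point of $X$.

Now apply any functional computable from $\zeta$ and $\exists^{2}$ to $G{\upharpoonright}2^{\N}$. The functions that it returns are computable from $\zeta$, $G$ and $\exists^{2}$. So distinct ones have distinct values under $G$, and their neighbourhoods $[\overline{f}G(f)]$ have total measure at most $\sum_{n\geq 2}2^{-n}=\frac12$.
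\end{proof}

\begin{rem}\label{open}
We do not know whether some partial realiser for \emph{all} instances of $\NCC$, together with $\exists^{2}$, computes no $\Theta$-functional. Ambivalence was used only in the last paragraph of the proof of Lemma \ref{sound}. An arbitrary set can be dense in $K$ without containing a relatively open piece of it. Different generic local models may then call the realiser on the same set and demand different answers.
\end{rem}

\end{document}
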